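\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb,hyperref}
\usepackage[all,cmtip]{xy}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ran}{\RR_{\mathrm{an}}}
\newcommand{\Rexp}{\RR_{\mathrm{an},\exp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
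\newcommand{\res}{\operatorname{res}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Definable line bundles and the Hodge filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which holomorphic line bundles on a smooth affine variety are definable in a given o-minimal expansion of $\Ran$. If the structure is polynomially bounded, they are the bundles whose Chern class lies in the first step of Deligne's Hodge filtration. In every other structure all holomorphic line bundles are definable, so the Oka existence principle for line bundles holds in $\Rexp$. In the polynomially bounded case we obtain the classification on any smooth quasi-projective variety, and we show that the $p$-th Chern class of a definable vector bundle of any rank lies in $F^p$.
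\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a projective variety every holomorphic vector bundle is algebraic, while on an affine variety every topological vector bundle has a holomorphic structure~\cite{Grauert}. O-minimal geometry supplies a class of bundles between the algebraic and the holomorphic ones: those given by finitely many transition functions definable in a fixed o-minimal structure $\St$. Peterzil and Starchenko~\cite{PS} proved that definable closed analytic subsets of an algebraic variety are algebraic, and Bakker, Brunebarbe and Tsimerman~\cite{BBT} proved that algebraic coherent sheaves embed fully faithfully into definable ones. Unlike Serre's GAGA functor, this embedding is not essentially surjective. This leaves the problem of deciding which holomorphic bundles are definable.

We solve this problem for line bundles on smooth affine varieties, in every o-minimal expansion of $\Ran$. The classification of definable bundles has so far been studied on curves, by Dembner~\cite{Dembner}, who points out how little is known about it and mentions forthcoming work of Brosnan and Melrod on definable cohomology. Holomorphic bundles on open curves are trivial, so our question begins in dimension two. There Esnault and Kerz~\cite{EK} constructed definable line bundles with non-algebraic analytification, and used them to disprove a definable direct image theorem. We know of no earlier general criterion. By Miller's dichotomy~\cite{Miller}, $\St$ either is polynomially bounded or defines the real exponential function, and the answer turns out to depend only on this alternative.

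In Section~\ref{sec:obstruction} we find the obstruction. Theorem~\ref{thm:chern} states that if $\St$ is polynomially bounded, then a definable vector bundle on a smooth quasi-projective variety $U$ has $c_p\in F^pH^{2p}(U,\CC)$ for all $p$. As in Mumford's theory of good metrics~\cite{Mumford}, the point is that certain boundary integrals tend to zero. We have no pointwise control of the curvature, and the decay comes from o-minimal finiteness.

In Section~\ref{sec:sectors} we prove the converse for line bundles. Let $X$ be a smooth compactification of $U$ with normal crossings boundary $D$. For polynomially bounded $\St$, Theorem~\ref{thm:classification} places the group of definable holomorphic line bundles in an exact sequence
\[
\Pic^0(X)\longrightarrow \Pic_\St(U)\overset{c_1}{\longrightarrow} F^1H^2(U,\ZZ)\longrightarrow 0 .
\]
Some of the required bundles are known. Gualtieri and Luk~\cite{GL} showed that the Chern classes of invertible $\OO_X(*D)$-modules are the classes in $F^1H^2(U,\ZZ)$ of weight at most three, and such modules restrict to definable bundles on $U$. Deligne's bundle~\cite{Deligne91} attached to two regular units is also definable. The difficulty lies in the general class of weight four. We realize it by transition functions on sectors, after a blowup of the boundary which is dictated by a problem in piecewise linear geometry.

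In Section~\ref{sec:exp} we show that the exponential function removes the obstruction: every holomorphic line bundle on a smooth affine variety is definable in $\Rexp$ (Corollary~\ref{cor:affine}). Cornalba and Griffiths~\cite{CG} proved that such a bundle has transition functions of finite order. A function such as $e^{1/z}$, however, is not definable on any open sector at the origin. We overcome this by shrinking the overlaps to thin regions on which the argument stays bounded. The section ends with examples.

Bundles are always classified here up to holomorphic isomorphism. Definable isomorphism is a finer relation, already on curves~\cite{Dembner}. We do not prove a general converse to Theorem~\ref{thm:chern} in higher rank; with rational coefficients and $U$ projective, it would be the Hodge conjecture.

\section{Definable vector bundles}\label{sec:obstruction}

Fix a connected smooth quasi-projective complex variety $U$ of dimension $n$, and an o-minimal expansion $\St$ of $\Ran$. A \emph{compactification} of $U$ is a smooth projective variety $X\supset U$ such that $D=X\setminus U$ is a divisor with simple normal crossings. Sheaves are taken in the classical topology. Coordinate polydiscs in $X$ are always relatively compact in a larger chart, so that their coordinates are definable.

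\begin{Definition}
A holomorphic vector bundle on $U$ is \textbf{\textit{definable}} if it can be presented by a finite cover of $U$ by definable open sets and definable holomorphic transition functions. The holomorphic isomorphism classes of definable line bundles form a subgroup $\Pic_\St(U)$ of $\Pic(U^{\mathrm{an}})$.
\end{Definition}

These are the analytifications of the locally free definable sheaves of~\cite{BBT}. We use the following standard facts~\cite{vdD,vdDM}. Definable sets can be triangulated. The fibres of a definable map have a bounded number of connected components. A finite definable open cover of $U$ or $X$ has a subordinate definable $C^2$ partition of unity.

\begin{Lemma}\label{lem:basic}
\textup{(i)} A finite definable open cover of $U$ has a finite definable refinement which is good, in the sense that all nonempty intersections are contractible.

\textup{(ii)} If $f$ is continuous and $e^f$ is definable, then $\Im f$ is definable and bounded.
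\end{Lemma}

\begin{proof}
For (i), triangulate $X$ compatibly with the cover, subdivide barycentrically, and take the open stars of the vertices lying in $U$. For (ii), the sets $\{e^f\notin\RR_{<0}\}$ and $\{e^f\notin\RR_{>0}\}$ have finitely many components. On each of them $\Im f$ differs by a constant from a fixed branch of $\arg e^f$.
\end{proof}

\subsection{The Hodge filtration and duality}

By~\cite{Deligne71}, the complex $\Omega^\bullet_X(\log D)$ computes $H^\bullet(U,\CC)$, and
\[
F^pH^k(U,\CC)=\ker\bigl(H^k(U,\CC)\to\HH^k(X,\Omega^{<p}_X(\log D))\bigr)
\]
is a multiplicative filtration independent of $X$. In particular $F^1H^2(U,\CC)$ is the kernel of a natural map to $H^2(X,\OO_X)$. For a subring $K\subset\CC$ we write $F^1H^2(U,K)$ for its preimage in $H^2(U,K)$.

The complex $\Omega_X^\bullet(\log D)(-D)$ resolves the extension by zero of $\CC_U$; see~\cite[\S2]{EV}. Let $(\NN^\bullet,d)$ be the complex of global sections of its Dolbeault resolution. Its elements are smooth forms on $X$. If $D=\{z_1\cdots z_m=0\}$ locally, then for each $j\le m$ they are sums of smooth forms divisible by $z_j$ or by $dz_j$. Every smooth form of type $(n,q)$ belongs to $\NN^\bullet$, and the forms with compact support in $U$ form a quasi-isomorphic subcomplex.

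By Serre duality and the five lemma, integration identifies the dual of $\HH^{2p}(\Omega_X^{<p}(\log D))$ with $\HH^{2n-2p}(\Omega_X^{>n-p}(\log D)(-D))$. This gives the following test.

\begin{Lemma}\label{lem:test}
A class in $H^{2p}(U,\CC)$ lies in $F^p$ if and only if it pairs to zero with $[\eta]\in H_c^{2n-2p}(U,\CC)$ for every closed $\eta\in\NN^{2n-2p}$ whose components all have holomorphic degree greater than $n-p$.\qed
\end{Lemma}

\subsection{Tame forms}

Let $\sigma\le\frac12$ be the squared norm of the canonical section of $\OO_X(D)$ in a real analytic Hermitian metric. Let $\pi:P\to U$ be the projectivization of a definable vector bundle, with its definable atlas; rank one gives $P=U$. We regard $\sigma$ and the elements of $\NN^\bullet$ as living on $P$ by pullback. The subsets $\{\sigma\ge\varepsilon\}$ of $P$ are compact.

\begin{Definition}
A real function $\varphi$ is \textbf{\textit{logarithmic}} on a definable set $A\subset P$ if it is $C^1$ on a definable neighbourhood of $A$, either $\varphi$ or $e^\varphi$ is definable, and $\varphi=O(|\log\sigma|)$ on $A$. A continuous form on $P$ is \textbf{\textit{tame}} if $P$ is a finite union of definable sets $A$, at the points of each of which the form is a finite sum of terms
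\[
a\,d\varphi_1\wedge\dots\wedge d\varphi_k .
\]
Here the $\varphi_l$ are logarithmic on $A$, and $a$ is measurable and $O(|\log\sigma|^N)$ for some $N$.
\end{Definition}

Sums and products of tame forms are tame.

\begin{Lemma}\label{lem:stokes}
Let $\omega$ be tame and let $\psi\in\NN^\bullet$.
\begin{enumerate}
\item If $\omega\wedge\psi$ has top degree on $P$, then it is integrable.
\item If $\omega\wedge\psi$ has degree one less, $\omega$ is $C^1$ and $d\omega$ is tame, then $\int_P d(\omega\wedge\psi)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the situation of (1), we claim that for some $C,N$ and all small $\varepsilon$,
\begin{equation}\label{eq:shell}
\int_{\varepsilon\le\sigma\le2\varepsilon}|\omega\wedge\psi|\le C\varepsilon^{1/2n}|\log\varepsilon|^N .
\end{equation}
We may work on one of the sets $A$, over one coordinate polydisc in which $D=\{z_1\cdots z_m=0\}$. At each point of the shell some $|z_j|$ with $j\le m$ is $O(\varepsilon^{1/2n})$. Let $B$ be the part where this holds for $j=1$.

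Expand $\psi$ in real coordinates. Each term either has coefficient $O(|z_1|)$, or has bounded coefficient and contains $d\Re z_1$ or $d\Im z_1$. So we must estimate integrals
\[
\int_B|d\varphi_1\wedge\dots\wedge d\varphi_k|,\qquad k=\dim_\RR P,
\]
in which each $\varphi_l$ is logarithmic, the real coordinates being allowed among them. The fibres of $\varphi=(\varphi_1,\dots,\varphi_k)$ are also the fibres of a definable map which does not depend on $\varepsilon$. Hence they have a bounded number of isolated points. By the area formula, the integral is at most a constant times the volume of $\varphi(B)$. This volume is $O(|\log\varepsilon|^k)$, with a further factor $\varepsilon^{1/2n}$ when $\Re z_1$ or $\Im z_1$ is among the $\varphi_l$. This proves~\eqref{eq:shell}, and summing over dyadic shells proves (1).

For (2), let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi_\varepsilon=\chi(\sigma/\varepsilon)$. Then
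\[
\int_P\chi_\varepsilon\,d(\omega\wedge\psi)=-\int_Pd\chi_\varepsilon\wedge\omega\wedge\psi .
\]
By (1), the left side tends to $\int_Pd(\omega\wedge\psi)$. The form $d\chi_\varepsilon$ is supported in the shell and is a uniformly bounded multiple of the tame form $d\log\sigma$. So the right side tends to zero by~\eqref{eq:shell}.
\end{proof}

\begin{Lemma}\label{lem:curvature}
Suppose that $\St$ is polynomially bounded. Let $(g_{ij})$ be a definable cocycle for a holomorphic line bundle on $P$, and let $(\rho_i)$ be a definable $C^2$ partition of unity subordinate to its cover. Then $\log|g_{ij}|=O(|\log\sigma|)$ on $A_{ij}=\supp\rho_i\cap\supp\rho_j$, and the curvature form given on the $i$-th open set by
\[
\omega=\sum_jd\rho_j\wedge d\log g_{ij}
\]
is tame. It is closed, of class $C^1$, and has no $(0,2)$ component.
\end{Lemma}

\begin{proof}
The maximum of $|g_{ij}|+|g_{ij}|^{-1}$ on the compact set $A_{ij}\cap\{\sigma\ge1/t\}$ is a definable function of $t$, so it is $O(t^N)$. This gives the first assertion. Writing $g_{ij}/|g_{ij}|=x+\sqrt{-1}\,y$, we have
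\[
d\log g_{ij}=d\log|g_{ij}|+\sqrt{-1}\,(x\,dy-y\,dx).
\]
The functions $\log|g_{ij}|$, $x$, $y$ and $\rho_j$ are logarithmic on $A_{ij}$. To see that $\omega$ is tame, partition $P$ according to which supports contain a given point. The remaining assertions are clear.
\end{proof}

\subsection{Chern classes}

\begin{Theorem}\label{thm:chern}
If $\St$ is polynomially bounded and $V$ is a definable vector bundle on $U$, then $c_p(V)\in F^pH^{2p}(U,\CC)$ for every $p$.
\end{Theorem}

\begin{proof}
Let $r$ be the rank of $V$ and let $P=\PP(V)$. The line bundle $\OO_P(1)$ has a definable cocycle on the standard atlas. A subordinate partition of unity is obtained by multiplying one on $U$ with a semialgebraic one on $\PP^{r-1}$ in each trivialization. By Lemma~\ref{lem:curvature}, the class $\xi=c_1(\OO_P(1))$ is represented by a closed tame form $\omega$ with no $(0,2)$ component.

The Chern classes are weighted homogeneous polynomials in the Segre classes $s_p=\pi_*(\xi^{r-1+p})$, so it is enough to show that $s_p\in F^p$. Take $\eta$ as in Lemma~\ref{lem:test}. Write $\eta=\eta_c+d\psi$, where $\eta_c$ has compact support in $U$ and $\psi\in\NN^\bullet$. Then
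\[
\langle s_p,[\eta]\rangle=\int_P\omega^{r-1+p}\wedge\eta_c
=\int_P\omega^{r-1+p}\wedge\eta-\int_Pd(\omega^{r-1+p}\wedge\psi).
\]
The first integrand on the right vanishes, since its holomorphic degree is at least $n+r>\dim P$. The second integral vanishes by Lemma~\ref{lem:stokes}.
\end{proof}

\begin{Proposition}\label{prop:kernel}
If $\St$ is polynomially bounded, a definable line bundle $L$ with $c_1(L)=0$ in $H^2(U,\ZZ)$ is holomorphically isomorphic to the restriction of an element of $\Pic^0(X)$.
\end{Proposition}

\begin{proof}
On a good cover we can write the definable transition functions as $g_{ij}=\exp f_{ij}$, where $(f_{ij})$ is an additive cocycle. By Lemmas~\ref{lem:basic} and~\ref{lem:curvature}, $f_{ij}=O(|\log\sigma|)$ on $A_{ij}$. The forms $\sum_jf_{ij}\,d\rho_j$ therefore glue to a tame form $\beta$ on $U$. Its $(0,1)$ part is a Dolbeault representative of $[f_{ij}]\in H^1(U,\OO_U)$, and $d\beta=-\omega$ is tame with no $(0,2)$ component.

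By Lemma~\ref{lem:stokes}(1), the formula $\psi\mapsto\int_U\beta\wedge\psi$ on smooth $(n,n-1)$-forms defines a current of order zero on $X$ which extends $\beta^{0,1}$. If $\psi$ has type $(n,n-2)$, then $\bar\partial\psi=d\psi$, and Lemma~\ref{lem:stokes}(2) gives
\[
\int_U\beta\wedge\bar\partial\psi=\int_Ud\beta\wedge\psi=0 .
\]
The current is thus $\bar\partial$-closed, so $[f_{ij}]$ comes from $H^1(X,\OO_X)$. Exponentiating gives the result.
\end{proof}

\section{Line bundles on sectors}\label{sec:sectors}

We now construct bundles with prescribed Chern class. In this section $K$ is $\QQ$ or $\RR$, and $K(1)=2\pi iK$. The real case will be needed in Section~\ref{sec:exp}.

\subsection{The real blowup}

Let $\tau:\wt X\to X$ be the real oriented blowup along the components of $D$. Where $D=\{z_1\cdots z_m=0\}$, it replaces $z_1,\dots,z_m$ by polar coordinates. The space $\wt X$ is a compact manifold with corners whose interior is $U$, so it has the same cohomology as $U$. Its topology has a basis of \emph{sectors}, obtained from coordinate polydiscs by confining each $\arg z_j$, $j\le m$, to a proper open arc.

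Let $\OO^{\log}$ be the sheaf on $\wt X$ of polynomials in $\log z_1,\dots,\log z_m$ with coefficients in $\tau^{-1}\OO_X$, introduced by Kato and Nakayama~\cite{KN}. On the torus over the origin $x$ it is the local system $\OO_{X,x}[t_1,\dots,t_m]$ with monodromies $t_j\mapsto t_j+2\pi i$. The difference operator on polynomials in one variable is surjective, with the constants as kernel. Hence $R\tau_*\OO^{\log}=\OO_X$; compare~\cite{IKN}. Moreover $\OO^{\log}\otimes\Omega_X^\bullet(\log D)$ resolves $\CC$, by the logarithmic Poincar\'e lemma~\cite{KN}. It follows that
\begin{equation}\label{eq:F1}
F^1H^2(U,\CC)=\ker\bigl(H^2(\wt X,\CC)\to H^2(\wt X,\OO^{\log})\bigr).
\end{equation}

The exponential of a section of $\OO^{\log}$ need not be definable. We therefore pass to the subsheaf $\LL_K$ of germs
\begin{equation}\label{eq:LK}
h+\sum_{j=1}^ma_j\log z_j,\qquad h\in\tau^{-1}\OO_X,\quad a_j\in K .
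\end{equation}

For each component $E$ of $D$, let $e_E\in H^0(X,R^1\tau_*\ZZ)$ be the winding number around $E$. This section is supported on $E$. The sheaf $R^2\tau_*K=\wedge^2R^1\tau_*K$ is the direct sum of the constant sheaves on the double intersections $E\cap E'$, generated by the $e_E\wedge e_{E'}$. We write $\res(c)\in H^0(X,R^2\tau_*K)$ for the image of a class $c\in H^2(U,K)$.

\begin{Definition}
A section of $R^2\tau_*K$ is a \textbf{\textit{symbol}} if it is a $K$-linear combination of sections
\begin{equation}\label{eq:symbol}
\sum_{E'}\ord_{E'}(m)\;e_E\wedge e_{E'} .
\end{equation}
Here $E$ is a component of $D$, and $m$ is a rational function whose divisor is supported in $D$ in some neighbourhood of $E$.
\end{Definition}

\begin{Lemma}\label{lem:leray}
If $c\in F^1H^2(U,K)$ and $\res(c)$ is a symbol, then $2\pi i\,c$ vanishes in $H^2(\wt X,\LL_K)$.
\end{Lemma}

\begin{proof}
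Put $\FF=\LL_K/K(1)$ and $\GG=\OO^{\log}/K(1)$. A polynomial in the logarithms which changes by an element of $K(1)$ under each monodromy has the form~\eqref{eq:LK}. Thus $\tau_*\FF=\tau_*\GG$, and the Leray spectral sequences give a diagram with exact rows
\[
\xymatrix@C=1.3em{
H^1(X,\tau_*\FF)\ar[r]\ar@{=}[d]&H^1(\wt X,\FF)\ar[r]\ar[d]&H^0(X,R^1\tau_*\FF)\ar[r]\ar[d]&H^2(X,\tau_*\FF)\ar@{=}[d]\\
H^1(X,\tau_*\GG)\ar[r]&H^1(\wt X,\GG)\ar[r]&H^0(X,R^1\tau_*\GG)\ar[r]&H^2(X,\tau_*\GG).}
\]
By~\eqref{eq:F1}, $2\pi i\,c$ is the coboundary of some $\gamma\in H^1(\wt X,\GG)$. The higher direct images of $\OO^{\log}$ vanish, so $R^1\tau_*\GG\cong R^2\tau_*K(1)$. Under this isomorphism $\gamma$ maps to $2\pi i\res(c)$.

For $E$ and $m$ as in~\eqref{eq:symbol}, $\log m$ is a section of $\tau_*\FF$ near $E$. The cup product $e_E\cup\log m$ is supported on $E$, so it extends by zero to a global section of $R^1\tau_*\FF$. The coboundary of $\log m$ is $2\pi i\sum_{E'}\ord_{E'}(m)e_{E'}$. Hence, up to sign, the coboundary of $e_E\cup\log m$ is $2\pi i$ times~\eqref{eq:symbol}.

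It follows that $2\pi i\res(c)$ lifts to $H^0(X,R^1\tau_*\FF)$. The diagram now shows that $\gamma$ lifts to $H^1(\wt X,\FF)$. So $2\pi i\,c$ is a coboundary for the sequence $0\to K(1)\to\LL_K\to\FF\to0$.
\end{proof}

\subsection{Piecewise linear forms}

To make every residue a symbol we shall blow up the boundary. The combinatorics of this step is as follows.

Let $J=J_D\sqcup J_H$ be a finite set. For $I\subset J$ let $\RR_+^I$ be the corresponding face of the closed orthant $\RR_+^J$, and put $|v|_D=\sum_{j\in J_D}v_j$. A function on a rational polyhedral cone is \emph{PL} if it is continuous and is a rational linear form on each cone of a finite rational subdivision. A \emph{PL form} on $\RR_+^I$ is a one-form $\theta=\sum_{j\in I}\theta_j\,dv_j$ with PL coefficients. It is \emph{exact} if it equals $dQ$ for a function $Q$ which is $C^1$ up to the boundary.

\begin{Definition}
A PL form $\theta$ on $\RR_+^I$ is \textbf{\textit{admissible}} if there is an integer $C>0$ with the following property. For each $h\in I\cap J_H$, on the region $v_h\ge C|v|_D$, the coefficient $\theta_h$ vanishes and all coefficients are independent of $v_h$.
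\end{Definition}

The constant $C$ may be increased. Let $T$ be the map which replaces each $v_h$, $h\in J_H$, by $\min(v_h,C|v|_D)$ and fixes the other coordinates. An admissible form satisfies
\begin{equation}\label{eq:truncate}
\theta_j=\theta_j\circ T,\qquad\text{and hence}\qquad\theta_j=O(|v|_D).
\end{equation}

\begin{Lemma}\label{lem:moreau}
Let $\theta$ be an admissible form on $\RR_+^I$ whose pullback to every facet is zero. There is an exact admissible form whose coefficients agree with those of $\theta$ on the boundary of $\RR_+^I$.
\end{Lemma}

\begin{proof}
We may assume that $I$ meets $J_D$, since otherwise $\theta=0$. Fix $j\in I$ and write $v=(s,y)$ with $s=v_j$. At the points of the facet $s=0$ we have $\theta=\nu(y)\,ds$. The function $\nu$ vanishes on the boundary of this facet, because $\theta_j$ vanishes on all the other facets. We shall find $Q$ such that $dQ$ is admissible, equals $\nu\,ds$ at the points of $s=0$, and is zero at the points of the other facets. Summing over $j$ then proves the lemma.

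Extend $\nu$ by zero to a PL function on $\RR^{I\setminus\{j\}}$. The identity $\nu=\nu\circ T$ persists, since $y$ lies in the orthant exactly when $Ty$ does. Write $\nu$ as a difference of two concave PL functions. After adding a linear form to both, we may take them nondecreasing in each variable, and then their composites with $T$ are still concave. Changing signs, we obtain
\[
\nu=w_1-w_2,
\]
where $w_1,w_2$ are convex PL functions which, for each $h\in J_H$ occurring in $y$, are independent of $y_h$ on the region $y_h\ge C|y|_D$. Let $L\ge1$ be an integer Lipschitz constant for both.

Let $w$ be one of them. It is the support function of a rational polytope $\Delta$. For $s\ge0$ consider its Moreau envelope~\cite{Moreau}
\[
Q_w(s,y)=\min_{y'}\bigl(s\,w(y')+\tfrac12|y-y'|^2\bigr).
\]
The unique minimizer is $y'=y-a$, where $a=a(s,y)$ is the point of $s\Delta$ nearest to $y$. The map $a$ is continuous and $|a|\le Ls$. It is also PL. Indeed, let $F$ be a face of $\Delta$ with normal cone $N_F$. On the polyhedral cone $\{y\in sF+N_F\}$, the point $a$ is the orthogonal projection of $y$ to $s\cdot\mathrm{aff}(F)$ for $s>0$, and this is linear in $(s,y)$. Since the minimizer is unique and continuous, $Q_w$ is $C^1$, and
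\[
dQ_w=a\cdot dy+w(y-a)\,ds .
\]
This is a PL form, equal to $w(y)\,ds$ at $s=0$. Note also that $Q_w(s,y)$ depends only on the values of $w$ on the closed ball of radius $Ls$ about $y$.

With $\mathbf 1=(1,\dots,1)$, put
\[
Q(s,y)=(Q_{w_1}-Q_{w_2})(s,\;y-2Ls\mathbf 1).
\]
Then $dQ=\nu\,ds$ at $s=0$. The value $Q(s,y)$ involves $w_1,w_2$ only at points $y'$ satisfying
\begin{equation}\label{eq:box}
y_i-3Ls\le y_i'\le y_i-Ls\qquad\text{for all }i .
\end{equation}
If some $y_i<Ls$, these points lie outside the orthant, where $w_1=w_2$, and so $Q=0$. By continuity, $dQ$ is zero at the points of each facet $y_i=0$.

It remains to check admissibility. We have $Q=0$ wherever $s>|v|_D$. This is vacuous if $j\in J_D$, and otherwise follows from the last paragraph applied to some $i\in I\cap J_D$. It gives the required property for $h=j$. For $h\ne j$, suppose that $s\le|v|_D$ and $v_h\ge(C+3L)|v|_D$. Then all the points~\eqref{eq:box} satisfy $y_h'\ge C|y'|_D$. Thus $Q$ is independent of $v_h$ on the whole region $v_h\ge(C+3L)|v|_D$, and $dQ$ is admissible.
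\end{proof}

\begin{Proposition}\label{prop:PL}
Let $\Lambda$ be a $\QQ$-vector space of rational linear forms on $\RR^J$, such that restriction $\Lambda\to(\QQ^I)^*$ is surjective whenever $|I|\le n$. For every admissible form $\theta^0$ on $\RR_+^J$, there is an admissible form $\theta$ with values in $\Lambda\otimes\RR$ such that $\theta-\theta^0$ pulls back to an exact form on every face of dimension at most $n$.
\end{Proposition}

\begin{proof}
We show by induction on $k\le n$ that, after subtracting admissible forms which are exact or $\Lambda\otimes\RR$-valued, we may assume that $\theta^0$ pulls back to zero on all faces of dimension at most $k$. The case $k=0$ is trivial. Suppose that this has been achieved for $k-1$, and let $|I|=k$.

By Lemma~\ref{lem:moreau}, the pullback of $\theta^0$ to $\RR_+^I$ is
\[
\kappa+\sum_{j\in I}p_j\,dv_j ,
\]
where both summands are admissible, $\kappa$ is exact, and each $p_j$ vanishes on the boundary. In particular $\kappa$ pulls back to zero on the proper faces. Extend $\kappa$ and the $p_j$ to $\RR_+^J$ by the coordinate projection; $\kappa$ remains exact and admissible. Choose $\lambda_j\in\Lambda$ restricting to $dv_j$ on $\RR^I$, and put
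\[
t=\sum_{h\in J_H\setminus I}v_h,\qquad
\wt p_j=\max(p_j-t,0)-\max(-p_j-t,0).
\]

The form $\sum_j\wt p_j\lambda_j$ is admissible. For $h\in J_H\setminus I$, it vanishes when $v_h$ exceeds a large multiple of $|v|_D$, by~\eqref{eq:truncate}. For $h\in I\cap J_H$ and $v_h\ge C|v|_D$, the $\wt p_j$ are independent of $v_h$, and the coefficient of $dv_h$ is $\wt p_h=0$.

Finally, $\kappa+\sum_j\wt p_j\lambda_j$ has the same pullback to $\RR_+^I$ as $\theta^0$. Its pullback to any other face of dimension at most $k$ is zero, because such a face projects to a proper face of $\RR_+^I$. Subtracting these forms for all $I$ completes the induction.
\end{proof}

\subsection{Blowups and symbols}

\begin{Proposition}\label{prop:symbols}
There is a compactification of $U$ on which the residue of every class in $H^2(U,K)$ is a symbol.
\end{Proposition}

\begin{proof}
We may assume that $n\ge2$. Start with a compactification $X$, with boundary components $Z_i$, $i\in J_D$. After blowing up the strata of $D$ in order of increasing dimension, we may suppose that every $Z_i\cap Z_j$ is connected or empty. Each residue is then a linear combination of the sections $e_{Z_i}\wedge e_{Z_j}$. Residues are compatible with pullback. So it suffices to find a compactification $X'\to X$ on which these finitely many sections become symbols.

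Choose a very ample divisor $A$ such that every $A+Z_i$ is very ample. Take $n+1$ general members of each of the systems $|A|$ and $|A+Z_i|$, and call them $Z_h$, $h\in J_H$. The $Z_j$, $j\in J=J_D\sqcup J_H$, are distinct and irreducible, and at most $n$ of them pass through any point. Identify a divisor $\sum a_jZ_j$ with the covector $\sum a_j\,dv_j$, and let $\Lambda$ be the $\QQ$-span of the principal divisors of this form. If $|I|\le n$, then each system has a chosen member with index outside $I$. So every $Z_j$, $j\in I$, is linearly equivalent to a divisor involving only indices outside $I$. Thus $\Lambda$ satisfies the hypothesis of Proposition~\ref{prop:PL}.

Apply that proposition to each of the forms $\theta^0=v_i\,dv_j$ with $i,j\in J_D$. Fix one constant $C$ for all the resulting forms $\theta$. Fix also finitely many integral linear forms $\ell$, such that the coefficients of each $\theta$ are linear on any convex subcone of $\RR_+^J$ on which no $\ell$ changes sign. To a boundary component $E$ of a compactification over $X$, attach the vector
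\[
v_E=(\ord_EZ_j)_{j\in J}\in\RR_+^J .
\]

We construct $X'$ in two steps by Hironaka's principalization theorem~\cite{Hironaka}. All the ideals involved are trivial on $U$, so $U$ is unchanged. First principalize the ideals $\OO(-Z_h)+\OO(-CD)$, $h\in J_H$. The coordinates of $Tv_E$ are now the orders along $E$ of fixed Cartier divisors supported on the boundary. Hence, on this and every higher compactification,
\[
\ell(Tv_E)=\ord_E(B_\ell^+-B_\ell^-)
\]
for fixed effective boundary divisors $B_\ell^\pm$. Next principalize the ideals $\OO(-B_\ell^+)+\OO(-B_\ell^-)$.

In a local ring, a principal ideal with two generators is generated by one of them. So at each point of $X'$, in each of the pairs above, one local equation divides the other. This has two consequences.
\begin{enumerate}
\item[(a)] If $E$ meets the strict transform of $Z_h$, $h\in J_H$, then $(v_E)_h\ge C|v_E|_D$. Indeed, at a common point the equation of $Z_h$ cannot divide that of $CD$.
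\item[(b)] If $E$ meets $E'$, then $T$ is linear on the cone spanned by $v_E$ and $v_{E'}$, and no $\ell\circ T$ changes sign there. By~\eqref{eq:truncate}, the coefficients of each $\theta$ are linear on this cone.
\end{enumerate}

Now fix $\theta^0=v_i\,dv_j$ and its form $\theta$. Choose an integer $N>0$ and rational functions $m_E$ whose divisors on $X$ are $N\theta(v_E)\in\Lambda$. By (a) and admissibility, the divisor of $m_E$ on $X'$ is supported in the boundary near $E$. We have $\ord_{E'}(m_E)=N\langle\theta(v_E),v_{E'}\rangle$.

If $E$ meets $E'$, then $v_E$ and $v_{E'}$ lie in a common face of dimension at most $n$. On the cone which they span, $\theta-\theta^0$ is exact, and it has linear coefficients by (b). The bilinear form which it defines is therefore symmetric, and
\[
\ord_{E'}(m_E)-\ord_E(m_{E'})=N\bigl((v_E)_i(v_{E'})_j-(v_{E'})_i(v_E)_j\bigr).
\]
The left side is the coefficient of $e_E\wedge e_{E'}$ in the sum of the symbols~\eqref{eq:symbol} attached to the pairs $(E,m_E)$. Since $e_{Z_i}$ pulls back to $\sum_E(v_E)_i\,e_E$, the right side is its coefficient in the pullback of $N\,e_{Z_i}\wedge e_{Z_j}$. That pullback is therefore a symbol.
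\end{proof}

\begin{Corollary}\label{cor:cochain}
Let $c\in F^1H^2(U,K)$. There are a finite cover of $U$ by open sets definable in $\Ran$, a locally constant $K$-valued \v Cech cocycle $(c_{ijk})$ representing $c$, and holomorphic functions $f_{ij}$ such that
\[
f_{jk}-f_{ik}+f_{ij}=2\pi i\,c_{ijk}.
\]
The domain of each $f_{ij}$ is covered by finitely many sectors of a compactification, on each of which $f_{ij}$ has the form~\eqref{eq:LK} with $h$ holomorphic near the closed polydisc. If $c$ is the image of an integral class, then $(c_{ijk})$ can be taken to be an integral cocycle representing that class.
\end{Corollary}

\begin{proof}
Take $X$ as in Proposition~\ref{prop:symbols}. By Lemma~\ref{lem:leray}, $2\pi i\,c$ vanishes in $H^2(\wt X,\LL_K)$. As $\wt X$ is compact Hausdorff, any representing cocycle becomes the coboundary of an $\LL_K$-valued cochain on some open cover. Refine to a finite cover by sectors whose closures lie in members of that cover. Each $f_{ij}$ is then defined near the compact closure of its domain in $\wt X$, which gives the stated description.
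\end{proof}

\subsection{Classification of definable line bundles}

\begin{Theorem}\label{thm:classification}
If $\St$ is polynomially bounded, then for any compactification $X$ of $U$ the sequence
\[
\Pic^0(X)\longrightarrow\Pic_\St(U)\overset{c_1}{\longrightarrow}F^1H^2(U,\ZZ)\longrightarrow0
\]
is exact. In particular $\Pic_\St(U)=\Pic_{\Ran}(U)$.
\end{Theorem}

\begin{proof}
Elements of $\Pic^0(X)$ are algebraic, hence definable. Theorem~\ref{thm:chern} shows that $c_1$ takes values in $F^1$, and Proposition~\ref{prop:kernel} gives exactness in the middle. Given $c\in F^1H^2(U,\ZZ)$, apply Corollary~\ref{cor:cochain} with $K=\QQ$ and an integral cocycle. Then $(\exp f_{ij})$ is a multiplicative cocycle with Chern class $c$. On each of finitely many sectors it equals $e^h\prod z_j^{a_j}$ with $a_j\in\QQ$, so it is definable in $\Ran$.
\end{proof}

\begin{Corollary}
If $\St$ is polynomially bounded, a definable line bundle is holomorphically isomorphic to an algebraic one if and only if its Chern class lies in the image of $H^2(X,\ZZ)$.
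\end{Corollary}

\begin{proof}
Algebraic line bundles extend to $X$. Conversely, an extension of $c_1(L)$ to $X$ vanishes in $H^2(X,\OO_X)$, because $c_1(L)\in F^1$. By the Lefschetz $(1,1)$ theorem it is the Chern class of an algebraic bundle, and this differs from $L$ on $U$ by an element of $\Pic^0(X)$.
\end{proof}

\section{Exponential transition functions}\label{sec:exp}

\subsection{Cochains with bounded imaginary part}

Suppose in this subsection that $\St$ defines the real exponential function. If $f$ is definable and $\Im f$ is bounded, then $e^f$ is definable, since sine and cosine are needed only on a bounded interval.

\begin{Definition}
Let $W\subset H^2(U,\RR)$ be the set of classes which can be represented, on some finite definable open cover, by a locally constant real cocycle $(2\pi i)^{-1}\delta f$, where the $f_{ij}$ are definable holomorphic functions with bounded imaginary part.
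\end{Definition}

Passing to common refinements shows that $W$ is a real vector subspace.

\begin{Lemma}\label{lem:W}
The space $W$ contains $F^1H^2(U,\RR)$. An integral class whose image lies in $W$ is the Chern class of a definable line bundle.
\end{Lemma}

\begin{proof}
The first assertion is Corollary~\ref{cor:cochain} with $K=\RR$, as the arguments are bounded on sectors. For the second, refine to a good cover. There $(2\pi i)^{-1}\delta f$ differs from an integral representative of the class by the coboundary of a constant real cochain. Absorb this cochain into $f$. Then $(\exp f_{ij})$ is a definable cocycle with the required Chern class.
\end{proof}

The next proof glues local functions by taking a maximum, in the manner of Richberg~\cite{Richberg}.

\begin{Proposition}\label{prop:peak}
If $c\in H^2(X,\RR)$ vanishes in $H^2(X,\OO_X(kD))$ for some $k\ge0$, then $c|_U\in W$.
\end{Proposition}

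\begin{proof}
On a sufficiently fine cover of $X$, the class $2\pi i\,c$ is represented by $\delta f$, where $(f_{ab})$ is an alternating cochain with values in $\OO_X(kD)$. Refine to a finite cover by coordinate polydiscs $Y_a=\{|w_j|<3\}$ whose closures lie in members of the original cover. Arrange that the small polydiscs $\{|w_j|<1/(4n)\}$ still cover $X$, and that $\OO_X(kD)$ has a generator $\zeta_a$ near the closure of $Y_a$.

Put $\mu=\sigma^{-k/2}\ge1$. As functions on their domains in $U$, the $f_{ab}$ and $\zeta_a$ are definable. Moreover $\delta f$ is bounded, $|\zeta_a|$ is comparable to $\mu$, and $|f_{ab}|\le C\mu$ for some $C$. Choose a definable partition of unity $(\rho_b)$ subordinate to $(Y_b)$, and put $u_a=\sum_b\rho_b\Im f_{ab}$ on $Y_a\cap U$. Then
\begin{equation}\label{eq:u}
|u_a|\le C\mu,\qquad u_a-u_b=\Im f_{ab}+O(1).
\end{equation}

Write $\|z\|=|\Re z|+|\Im z|$, and define on $Y_a\cap U$
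\[
\beta_a=\|\zeta_a\|-\sum_{j=1}^n\|\zeta_aw_j\| .
\]
On the small polydisc $\beta_a\ge\frac12|\zeta_a|$, whereas $\beta_a<0$ wherever some $|w_j|\ge2$. At each point $\beta_a$ equals $\Im g$ for some member $g$ of the finite set of holomorphic functions
\[
G_a=\Bigl\{\zeta_a\Bigl(\epsilon_0+\sum_j\epsilon_jw_j\Bigr):\ \epsilon_0,\dots,\epsilon_n\in\{\pm1\pm i\}\Bigr\}.
\]

Choose $R>0$ with $\frac12R|\zeta_a|\ge(2C+1)\mu$ for all $a$, and set
\[
\phi_a=u_a+R\beta_a,\qquad\phi(x)=\max\{\phi_a(x):x\in Y_a\}.
\]
Since the small polydiscs cover $X$, we have $\phi\ge(C+1)\mu$. Near the boundary of $Y_a$ we have $\phi_a\le C\mu\le\phi-1$, so $\phi_a$ does not attain the maximum there. Hence $\phi$ is continuous on $U$. The sets
\[
U_{a,g}=\{x\in Y_a\cap U:\ \phi_a>\phi-1,\ \ |\beta_a-\Im g|<1\},\qquad g\in G_a,
\]
therefore form a finite definable open cover of $U$.

On $U_{a,g}\cap U_{b,g'}$ take the definable holomorphic function $f_{ab}+R(g-g')$. This cochain has the same coboundary as $f$. By~\eqref{eq:u}, its imaginary part is
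\[
u_a-u_b+R(\beta_a-\beta_b)+O(1)=\phi_a-\phi_b+O(1).
\]
This is bounded, because $|\phi_a-\phi_b|<1$ on the overlap.
\end{proof}

\subsection{The definable Oka principle}

\begin{Theorem}\label{thm:exp}
If the image of $c\in H^2(U,\ZZ)$ under
\[
H^2(U,\CC)\to H^2(X,\OO_X)\to H^2(X,\OO_X(kD))
\]
vanishes for some $k\ge0$, then $c$ is the Chern class of a line bundle definable in $\Rexp$. This applies to every class if $U$ is affine, or if $U$ is a non-complete surface.
\end{Theorem}

\begin{proof}
By the Hodge decomposition, $H^2(X,\RR)$ surjects onto $H^2(X,\OO_X)$. Choose $c'\in H^2(X,\RR)$ with the same image as $c$. Then $c-c'|_U$ lies in $F^1H^2(U,\RR)\subset W$, and $c'|_U\in W$ by Proposition~\ref{prop:peak}. So the image of $c$ lies in $W$, and Lemma~\ref{lem:W} gives the bundle.

By GAGA, the direct limit of the groups $H^2(X,\OO_X(kD))$ is the Zariski cohomology group $H^2(U,\OO_U)$, which vanishes when $U$ is affine. If $U$ is a surface and $D\neq\emptyset$, then $H^2(X,\OO_X(kD))$ is dual to $H^0(X,\Omega_X^2(-kD))$, which vanishes for large $k$.
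\end{proof}

\begin{Corollary}\label{cor:affine}
Let $U$ be a smooth affine variety and $\St$ an o-minimal expansion of $\Ran$. The first Chern class induces an isomorphism
\[
\Pic_\St(U)\cong
\begin{cases}
F^1H^2(U,\ZZ)&\text{if $\St$ is polynomially bounded},\\
H^2(U,\ZZ)&\text{otherwise}.
\end{cases}
\]
Thus every holomorphic line bundle on $U$ is definable if and only if $\St$ defines the exponential function or $H^2(X,\OO_X)=0$. If $\dim U\le3$, a holomorphic vector bundle of any rank is definable if and only if its determinant is.
\end{Corollary}

\begin{proof}
Since $U$ is Stein, $c_1$ identifies $\Pic(U^{\mathrm{an}})$ with $H^2(U,\ZZ)$. A structure which is not polynomially bounded defines the exponential function~\cite{Miller}. The isomorphism now follows from Theorems~\ref{thm:classification} and~\ref{thm:exp}. The second assertion holds because the image of $H^2(U,\ZZ)$ spans $H^2(X,\OO_X)$.

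If $\dim U\le3$, then $U$ has the homotopy type of a CW complex of dimension at most three. A bundle $V$ of rank $r$ is then topologically isomorphic to $\det V\oplus\OO_U^{r-1}$, and hence holomorphically so~\cite{Grauert}.
\end{proof}

\subsection{Examples}

\begin{Example}
Let $U$ be the complement in $\PP^2$ of two smooth curves of degrees $d_1,d_2$ which meet transversally. Since $H^2(\PP^2,\OO)=0$, every holomorphic vector bundle on $U$ is definable in $\Ran$. The weight four quotient of $H^2(U,\QQ)$ has dimension $d_1d_2-1$. Classes which are nonzero in this quotient do not come from invertible $\OO_X(*D)$-modules~\cite{GL}. Nor do they come from Deligne's bundles of regular units, since $H^1(U,\QQ)$ is one-dimensional.
\end{Example}

\begin{Example}
Let $Y\subset\PP^3$ be a smooth quartic surface of Picard number one, and let $U$ be the complement of a smooth hyperplane section. The image of $H^2(Y,\ZZ)$ in $\Pic(U^{\mathrm{an}})=H^2(U,\ZZ)$ is free of rank $21$. All of its elements are definable in $\Rexp$, and only the trivial one is definable in a polynomially bounded structure. If instead we remove a single point from $Y$, then Theorems~\ref{thm:classification} and~\ref{thm:exp} show that the Chern classes of definable line bundles form a group of rank $1$ in $\Ran$ and of rank $22$ in $\Rexp$.
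\end{Example}

\begin{Example}
Let $X\subset\PP^{2p+1}$ be a smooth hypersurface of degree at least $2p+2$, with $p\ge2$, and let $U$ be the complement of a smooth hyperplane section. Since $H^{2p}(X,\OO_X)\ne0$, some rational class in $H^{2p}(U,\CC)$ lies outside $F^1$. A nonzero multiple of it is the $p$-th Chern character of a topological vector bundle, and this bundle has a holomorphic structure~\cite{Grauert}. By Theorem~\ref{thm:chern}, it is not definable in any polynomially bounded o-minimal expansion of $\Ran$. We do not know whether it is definable in $\Rexp$.
\end{Example}

\end{document}
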